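# On Wahl Maps And Pencils On A General Curve: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth complex projective curve of genus $g$, with canonical bundle $K$, and let $L$ be a line bundle on $C$. Write $R(K,L)$ for the kernel of the multiplication $H^0(K)\otimes H^0(L)\to H^0(K+L)$. The *Wahl map* is
$$\gamma_{K,L}:R(K,L)\longrightarrow H^0(2K+L),\qquad \sum v_i\otimes w_i\longmapsto \sum v_i\,dw_i .$$
The formula does not depend on the local trivialization of $L$, because $\sum v_iw_i=0$.

Wahl [W] showed that $\gamma_{K,K}$ is not surjective when $C$ is a hyperplane section of a K3 surface. Ciliberto, Harris and Miranda [CHM] showed that it is surjective on a general curve of genus $10$ or at least $12$. Voisin [V] explained the difference: on a Petri general curve, a failure of surjectivity is detected by multiplication maps attached to the pencils of minimal degree. Paoletti [P] carried her method over to $\gamma_{K,L}$. Our purpose is to give a short proof of his main theorem.

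Write $g=2s$ or $g=2s+1$. Let $W^r_m(C)$ be the variety of line bundles of degree $m$ with at least $r+1$ independent sections. For $A\in W^1_{s+2}(C)$ consider the multiplication
$$\mu_A:H^0(K-A)\otimes H^0(L-A)\longrightarrow H^0(K+L-2A).$$

**Theorem A.** *Let $C$ be a general curve of genus $g\ge5$.*

1. *Let $L$ be any line bundle with $\deg L>2s+4$. If $\gamma_{K,L}$ is not onto, then $\mu_A$ is not onto for general $A\in W^1_{s+2}(C)$.*
2. *Let $L$ be a general line bundle with $\deg L\ge 3s+6$. Then $\mu_A$ is onto for general $A\in W^1_{s+2}(C)$.*

This contains Theorem A of [P], which assumes $g>8$. The bounds there are $\deg L>3s$ and $\deg L\ge3s+10$ in even genus, and $\deg L>3s+3$ and $\deg L\ge 3s+6$ in odd genus. The two parts together give the following.

**Corollary.** *On a general curve of genus $g\ge5$, the map $\gamma_{K,L}$ is onto for general $L$ of degree at least $3s+6$.*

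The reduction of (1) to a statement about Wronskians of pencils, and the idea of using the whole complete family $W^1_{s+2}$, are due to Voisin and Paoletti. To prove that statement, [P] follows Voisin and passes to a double cover of $C$. It identifies a component of a Brill–Noether variety of the cover, shows that this component survives a first order deformation, and compares period maps. We replace all of this by an explicit function on $W^1_{s+2}(C)$ and the maximum principle.

Part (2) is proved in [P] by an induction on embedded curves in a product of projective spaces, with different steps for the two parities and an analysis of divisors containing products of secant lines. It can also be extracted from the much more general theorem of Farkas and Larson [FaL], whose proof rests on a study of elliptic curves in projective space. We use one nodal curve, built in the same way for both parities, on which surjectivity is read off from one exact sequence. The device of enlarging a branched cover by attaching copies of the target is a known one; see Deopurkar and Patel [DP].

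In §1 we collect the facts we need about pencils. Part (1) is proved in §2 and part (2) in §3. The results quoted are classical Brill–Noether theory, Mumford's theorem on multiplication of sections, and the standard deformation theory of nodal curves. No result of [P], [V] or [FaL] is used.

## §1. Pencils And Their Wronskians

From now on $g\ge5$, $n=s+2$ and $W=W^1_n(C)$. We assume that $C$ is *Petri general*: the Petri map $H^0(B)\otimes H^0(K-B)\to H^0(K)$ is injective for every line bundle $B$. A general curve has this property [G].

Put $\rho=g-(r+1)(g-m+r)$, and suppose $\rho<g$. We use the following facts ([ACGH, Chapters IV, V, VII], [FuL]).

* $W^r_m$ is empty if $\rho<0$. Otherwise it has dimension $\rho$, and its class is a positive multiple of $\theta^{g-\rho}$, where $\theta$ is the principal polarization. It is connected if $\rho>0$.
* $W^r_m$ is smooth at each point $B\notin W^{r+1}_m$. Its cotangent space there is the quotient of $H^0(K)$ by the image of the Petri map of $B$.

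In particular $W^2_n$ is empty, so $h^0(A)=2$ for all $A\in W$. Moreover $W$ is smooth and irreducible. It is a curve if $g$ is odd and a surface if $g$ is even. Let $W^\circ\subset W$ be the locus of base point free pencils.

**Lemma 1.1.**

1. *No nonzero holomorphic $1$-form on $\operatorname{Pic}^n(C)$ restricts to zero on $W$.*
2. *If $g$ is odd, then $W^\circ=W$. If $g$ is even, then $W\setminus W^\circ$ is a finite disjoint union of smooth connected curves of negative self-intersection.*

*Proof.* (1) Represent $\theta$ by a translation invariant Kähler form, and let $\rho=\dim W$. For a holomorphic $1$-form $\alpha\neq0$, the integral $\int_W i\alpha\wedge\bar\alpha\wedge\theta^{\rho-1}$ is a positive multiple of $\int_{\operatorname{Pic}^n} i\alpha\wedge\bar\alpha\wedge\theta^{g-1}>0$.

(2) The pencils with a base point are the $B+p$, with $B\in W^1_{s+1}$ and $p\in C$. If $g$ is odd there is no such $B$. If $g$ is even there are finitely many, and they are base point free because $W^1_s$ is empty. Thus $p$ is the only base point of $B+p$, and the curves $E=B+C\cong C$ are disjoint.

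The Petri map of $B$ is an isomorphism. It identifies the image of the Petri map of $B+p$ with $H^0(B)\otimes H^0(K-B-p)$. Also $K-B$ is base point free, since $h^0(B+p)=h^0(B)$ for all $p$. Hence $\Omega^1_W|_E\cong H^0(B)\otimes(K-B)$, which has degree $2(3s-3)$. By adjunction,
$$E^2=(4s-2)-(6s-6)=4-g<0.\qquad\square$$

We shall often use the *base point free pencil trick*. Let $P$ be a line bundle generated by a basis $t_1,t_2$ of $H^0(P)$, and let $Q$ be any line bundle. The sequence
$$0\to Q-P\to Q\otimes H^0(P)\to Q+P\to0$$
shows that the kernel of $H^0(Q)\otimes H^0(P)\to H^0(Q+P)$ consists of the tensors
$$\tau t_1\otimes t_2-\tau t_2\otimes t_1,\qquad \tau\in H^0(Q-P).\tag{1.1}$$
It also shows that this multiplication is onto if $H^1(Q-P)=0$. The multiplication is onto for $Q=K$ as well: in that case $H^1(K-P)\to H^1(K)\otimes H^0(P)$ is a surjection of two-dimensional spaces, hence injective.

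For $A\in W$ and a basis $t_1,t_2$ of $H^0(A)$, the *Wronskian* of $A$ is
$$R_A=t_1\,dt_2-t_2\,dt_1\in H^0(K+2A).$$
It is well defined up to a nonzero scalar. The following observation is the starting point of [V] and [P].

**Lemma 1.2.** *If $\mu_A$ is onto, then the image of $\gamma_{K,L}$ contains $R_A\cdot H^0(K+L-2A)$.*

*Proof.* For $x\in H^0(K-A)$ and $y\in H^0(L-A)$, the Leibniz rule gives
$$\gamma_{K,L}(xt_1\otimes yt_2-xt_2\otimes yt_1)=xy\,R_A.\qquad\square$$

## §2. Surjectivity Of The Wronskian Map

**Theorem 2.1.** *Let $C$ be Petri general, let $L$ be any line bundle with $\deg L>2n$, and let $U\subset W$ be Zariski dense. Then the map*
$$\phi:\bigoplus_{A\in U}H^0(K+L-2A)\longrightarrow H^0(2K+L),\qquad(\tau_A)\longmapsto\sum\tau_AR_A,$$
*is onto.*

This implies Theorem A(1). Indeed, if the pencils $A$ with $\mu_A$ onto are Zariski dense, then $\gamma_{K,L}$ is onto by Lemma 1.2.

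*Proof.* Let $u$ be a linear form on $H^0(2K+L)$ that vanishes on the image of $\phi$. We must show that $u=0$.

The bundles $K+L-2A$ and $K+L-A$ are nonspecial for every $A\in W$. So their spaces of sections, like the spaces $H^0(A)$, form vector bundles on $W$. In particular the condition
$$u(\tau R_A)=0\quad\text{for all }\tau\in H^0(K+L-2A)\tag{2.1}$$
is Zariski closed, and so it holds for every $A\in W$.

Fix $\sigma\in H^0(K+L)$. The main point is to prove that
$$u(\omega\sigma)=0\quad\text{for all }\omega\in H^0(K).\tag{2.2}$$

*Step 1: differentiating sections.* We use the classical description of line bundles by multipliers. Fix $o\in C$, and extend $u$ linearly to $H^0(2K+L+o)$.

A class $c\in H^1(C,\mathbb C)$ defines a character $\delta\mapsto\exp\int_\delta c$ of $\pi_1(C)$. Let $A_c$ be the corresponding flat line bundle, twisted by $n\cdot o$. Its sections are the multivalued meromorphic functions on $C$ with these multipliers, with a pole of order at most $n$ at $o$ and no other poles. Such a function $t$ has a differential $dt\in H^0(K+A_c+o)$. Both $A_c$ and the operator $d$ vary holomorphically with $c$.

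The map $\bar\eta\mapsto A_{\bar\eta}$, for $\eta\in H^0(K)$, is the universal covering $H^{0,1}(C)\to\operatorname{Pic}^n(C)$. For $\omega\in H^0(K)$, multiplication by $\exp\int\omega$ is an isomorphism $A_c\to A_{c+\omega}$. Hence $A_{\bar\eta}\cong A_{\bar\eta-\eta}$, and the character of $\bar\eta-\eta$ is unitary. Each line bundle of degree $n$ comes from only one unitary character, since a holomorphic function with unitary multipliers is constant by the maximum principle.

*Step 2: a function on $W^\circ$.* Suppose that $A=A_c$ lies in $W^\circ$, and let $t_1,t_2$ be a basis of $H^0(A)$. By the pencil trick we can write
$$\sigma=a_1t_1+a_2t_2,\qquad a_i\in H^0(K+L-A).\tag{2.3}$$
Put
$$F(c)=u(a_1\,dt_1+a_2\,dt_2).$$
This does not depend on the choices. Indeed, by (1.1) two choices of the tensor $\sum a_i\otimes t_i$ differ by some $\tau t_1\otimes t_2-\tau t_2\otimes t_1$. This changes $F(c)$ by $u(\tau R_A)$, which is zero by (2.1). So $F(c)$ depends only on the character of $c$.

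Multiplying the $t_i$ by $\exp\int\omega$ and the $a_i$ by its inverse, we find
$$F(c+\omega)=F(c)+u(\omega\sigma).$$
For $A\in W^\circ$, let $h(A)$ be the value of $F$ at the unitary character of $A$. Then $h$ is a single-valued function on $W^\circ$, and
$$h(A_{\bar\eta})=F(\bar\eta-\eta)=F(\bar\eta)-u(\eta\sigma).\tag{2.4}$$

*Step 3: $h$ extends to a pluriharmonic function on $W$.* Near any point of $W$ we may choose $\bar\eta$ as a holomorphic function of $A$. Then $u(\eta\sigma)$ is antiholomorphic. In local frames, (2.3) is a linear system for $(a_1,a_2)$ whose matrix is holomorphic on $W$ and surjective over $W^\circ$. By Cramer's rule, $F(\bar\eta)$ is meromorphic, and it is holomorphic on $W^\circ$.

We claim that $F(\bar\eta)$ has no poles. For odd $g$ there is nothing to prove. For even $g$, let $E$ be one of the disjoint curves in Lemma 1.1(2). Two local choices of $\bar\eta$ differ by a constant, so by (2.4) the same is true of the corresponding functions $F(\bar\eta)$. If these had a pole of order $m>0$ along $E$, their leading terms would therefore glue to a nonzero section of $\mathcal O_E(mE)$. This is impossible, because $E^2<0$.

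Thus (2.4) extends $h$ to all of $W$, locally as the sum of a holomorphic and an antiholomorphic function.

*Step 4: conclusion.* Since $W$ is compact and connected, the maximum principle shows that the real and imaginary parts of $h$ are constant. By (2.4), the antiholomorphic function $u(\eta\sigma)$ is then also holomorphic along $W$, hence locally constant. Its complex conjugate is a linear function of $\bar\eta\in H^{0,1}(C)$. The differential of this linear function is a holomorphic $1$-form on $\operatorname{Pic}^n(C)$ that restricts to zero on $W$. By Lemma 1.1(1) it is zero, which proves (2.2).

It remains to see that the products $\omega\sigma$ span $H^0(2K+L)$. Take $A\in W^\circ$. By the pencil trick with $Q=K$, their span contains
$$H^0(K)\cdot H^0(A)\cdot H^0(K+L-A)=H^0(K+A)\cdot H^0(K+L-A).$$
Mumford's theorem [M, Theorem 6] says that $H^0(P)\otimes H^0(Q)\to H^0(P+Q)$ is onto when $\deg P\ge2g+1$ and $\deg Q\ge2g$. Both $K+A$ and $K+L-A$ have degree at least $2g-2+n\ge2g+2$. So the span is all of $H^0(2K+L)$, and $u=0$. $\square$

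**Remark.** Equation (2.4) exhibits a $\bar\partial$-primitive for the restriction to $W$ of the class $u\cdot\sigma\in H^1(\mathcal O_C)\cong H^1(\mathcal O_{\operatorname{Pic}^n})$. The vanishing of this restriction is what the double cover is used to prove in [P].

## §3. Surjectivity Of $\mu_A$

**Theorem 3.1.** *On a general curve of genus $g\ge5$ there are a pencil $A\in W$ and a nonspecial line bundle $M$ of degree $2n$ such that*
$$H^0(K-A)\otimes H^0(M)\longrightarrow H^0(K-A+M)\tag{3.1}$$
*is onto.*

We first deduce Theorem A(2). Suppose that $(A,M)$ is a pair with $M$ nonspecial and (3.1) onto, and that $p$ is not a base point of $K-A$. Then $(A,M+p)$ is another such pair, since the new image contains the hyperplane $H^0(K-A+M)$ and a section that does not vanish at $p$. So such pairs exist in every degree $m\ge2n$.

Where $M$ is nonspecial, the three spaces in (3.1) have constant dimension. These pairs therefore form a nonempty open subset of the irreducible variety $W\times\operatorname{Pic}^m(C)$. Setting $L=A+M$, we obtain Theorem A(2) in every degree $\deg L\ge 3n=3s+6$.

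*Proof of Theorem 3.1.* Write $g=g_0+2k$ with $g_0\in\{5,6\}$. Then $n=g_0-1+k$.

*Step 1: genus $5$ and $6$.* Let $C_0$ be a Petri general curve of genus $g_0$. Here the pencils have degree $g_0-1$, so $A\mapsto K_{C_0}-A$ is an involution of $W(C_0)$. By Lemma 1.1(2), we can choose $A_0$ so that both $A_0$ and $N_0=K_{C_0}-A_0$ are base point free pencils. By (1.1), the kernel of the Petri map of $A_0$ is $H^0(K_{C_0}-2A_0)$. Hence $H^1(2A_0)=0$.

Let $M_0$ be a general line bundle of degree $2g_0-2$. Then $M_0$ and $M_0-N_0$ are nonspecial, and $h^0(M_0)=g_0-1\ge4$. By the pencil trick,
$$H^0(N_0)\otimes H^0(M_0)\longrightarrow H^0(N_0+M_0)\quad\text{is onto.}\tag{3.2}$$

*Step 2: a nodal curve of genus $g$.* Let $f_0:C_0\to\mathbb P^1$ be the map given by $A_0$. Choose $k$ disjoint triples $Z_1,\dots,Z_k$ of general points of $C_0$. Each triple has three distinct images under $f_0$ and imposes independent conditions on $H^0(M_0)$.

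For each $i$ take a copy $\Delta_i$ of $\mathbb P^1$, and glue each $p\in Z_i$ to $f_0(p)\in\Delta_i$. The result is a stable curve
$$X=C_0\cup\Delta_1\cup\dots\cup\Delta_k$$
of genus $g$. The map $f_0$ and the identity maps of the $\Delta_i$ define a map $f:X\to\mathbb P^1$ of degree $n$. Put $A=f^*\mathcal O(1)$ and $N=\omega_X-A$. Let $M$ be any line bundle on $X$ that restricts to $M_0$ on $C_0$ and to $\mathcal O(2)$ on each $\Delta_i$. It has degree $2n$.

A section of $A$ that vanishes on $C_0$ has three zeros on each $\Delta_i$, so it is zero. Hence $h^0(X,A)=2$. For both $2A$ and $M$, the kernel of restriction to $C_0$ is $\bigoplus\mathcal O_{\Delta_i}(-1)$, which has no cohomology. Therefore
$$H^1(X,2A)=H^1(X,M)=0,\qquad H^0(X,M)\cong H^0(C_0,M_0).\tag{3.3}$$
By the choice of $Z_i$, sections of $M$ take arbitrary values on $Z_i$. So $H^0(X,M)\to H^0(\mathcal O_{\Delta_i}(2))$ is onto for each $i$.

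*Step 3: multiplication on $X$.* The sheaf $\omega_X$ has degree $1$ on each $\Delta_i$, and its subsheaf of sections vanishing on all the $\Delta_i$ is $K_{C_0}$. Twisting by $-A$ gives
$$0\longrightarrow N_0\longrightarrow N\longrightarrow\bigoplus_i\mathcal O_{\Delta_i}\longrightarrow0.\tag{3.4}$$
By Riemann–Roch, $h^0(N)=g-n+1=k+2$, so (3.4) is exact on global sections. Choose $\nu_i\in H^0(N)$ equal to $1$ on $\Delta_i$ and to $0$ on the other $\Delta_j$.

Twist (3.4) by $M$. Since $N_0+M_0$ is nonspecial, we get $H^1(N+M)=0$ and
$$0\longrightarrow H^0(N_0+M_0)\longrightarrow H^0(N+M)\longrightarrow\bigoplus_iH^0(\mathcal O_{\Delta_i}(2))\longrightarrow0 .$$
The products $H^0(N_0)\cdot H^0(M)$ span the left-hand term, by (3.2) and (3.3). The subspace $\nu_i\cdot H^0(M)$ maps onto the $i$-th summand on the right. Hence $H^0(N)\otimes H^0(M)\to H^0(N+M)$ is onto.

*Step 4: passing to the general curve.* Since $X$ is stable, it is a fibre of an algebraic family of stable curves whose base $S$ is smooth, irreducible and dominates $\overline{\mathcal M}_g$ [ACG, Chapter XI]. The obstructions to extending $f$ and $M$ along this family lie in
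$$H^1(X,f^*T_{\mathbb P^1})=H^1(X,2A)\qquad\text{and}\qquad H^2(X,\mathcal O_X).$$
Both groups vanish. So $f$ and $M$ extend, after replacing $S$ by an étale neighbourhood of the point corresponding to $X$.

On nearby fibres $H^1(M)=H^1(N+M)=0$ and $h^0(A)\le2$, by semicontinuity. Also $h^0(A)\ge2$, because $A=f^*\mathcal O(1)$. Thus the three spaces in (3.1) form vector bundles near $X$, and (3.1) remains onto over a nonempty Zariski open subset of $S$. The general curve of genus $g$ occurs as a fibre over this subset. $\square$
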